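# A Grammar for All Behaviours of Ludics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Ludics a type is a behaviour, that is, a set of designs closed under bi-orthogonality. Few behaviours denote formulas of multiplicative-additive Linear Logic (MALL). Fouqueré and Quatrini characterized those that do, and asked for a grammar covering all the others. We give such a grammar. Every behaviour, finite or not, is described by a matrix of multiplicative formulas, and negation is transposition. One rule added to the multiplicative sequent calculus then gives full completeness for arbitrary sequents of behaviours. The finite behaviours are exactly those generated by the connectives of MALL and intersection. Equivalently, it suffices to drop the disjointness condition on the additives. We then prove three limits on any simpler answer. No finite family of connectives with disjoint arguments decomposes all finite behaviours. No closure rules with a bounded number of premises describe the behaviour generated by a union. Finally, deciding whether a formula of the grammar contains a daimon-free design is NEXPTIME-complete.

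## 1. Introduction

### 1.1. Context

Girard's Ludics [Gir01] starts from untyped objects, the designs, and from their interaction. Types come afterwards, as behaviours. Every MALL formula denotes a behaviour, and its proofs can be recovered from the designs of that behaviour. But most behaviours denote no formula, and the question of their logical meaning is as old as Ludics (see the introduction of [Pav17]).

Work on this question has proceeded class by class. Dependent types [Sir14], fixed points [BDS15] and data and function types [Pav17] have been represented. Completeness has been extended to non-linear designs, for behaviours built with logical connectives [BT10, BF11].

Fouqueré and Quatrini [FQ18] call a behaviour *finite* when its incarnation is a finite set of finite designs. They prove that the MALL behaviours are the finite behaviours satisfying a regularity condition. They exhibit two kinds of irregularity, order and entanglement, and study the first by means of oriented tensors, among them the sequoid of [CLM13]. They leave open the problem of finding a grammar for all behaviours whose connectives have a logical or computational reading.

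### 1.2. Ludics and intersection types

Our starting point is a familiar principle: a terminating computation has a type, which can be read off the computation. It underlies intersection types [BCD83] and their description through linear approximations [dC18, MPV18]. We combine it with Melliès's idea of replacing a play by the set of its moves, called its position [Mel06].

The two lattice operations we use on behaviours were defined by Girard:
$$\mathbf A\cap\mathbf B\qquad\text{and}\qquad \mathbf A\sqcup\mathbf B=(\mathbf A\cup\mathbf B)^{\perp\perp}.$$
The additives of MALL are their restrictions to disjoint arguments. Padovani [Pad10] builds session types from the same two operations, for sequential processes. Those processes have no multiplicative structure, which is the source of irregularity in Ludics.

### 1.3. Our aim

We solve the problem left open in [FQ18].

- Every behaviour is both a union of intersections and an intersection of unions of one matrix of multiplicative behaviours (Theorem 3.2).
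- A cut-free calculus on these matrices is fully complete for all sequents of behaviours (Theorem 3.5).
- The finite behaviours are exactly those generated by MALL and $\cap$ (Theorem 4.5).

The programme of [FQ18] suggests a solution of another kind: finitely many new connectives with disjoint arguments, with explicit descriptions of their designs and a calculus resembling that of MALL. We establish an obstruction to each of these wishes (Theorems 5.2, 5.3 and 5.4). The third obstruction assumes EXPTIME $\neq$ NEXPTIME.

### 1.4. Our methodology

In [FQ18] a behaviour is studied through its visitable paths. We forget the order of the actions in such a path. What remains is a tree, and this tree is a multiplicative formula that types both partners of the interaction. The positive results come from organizing these formulas.

The negative results exploit the fact that a counter-design can compare the answers given in two branches of a design, although these branches cannot communicate.

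### 1.5. Content of the paper

Basic definitions, and the known results that we use, are collected in Annex A.1. Section 2 presents interaction in terms of positions. Section 3 proves the normal form and full completeness theorems for arbitrary behaviours. Section 4 gives the grammar of finite behaviours. Section 5 contains the three obstructions. Two proofs are postponed to the annex.

## 2. Ludics in Terms of Positions

Unless otherwise stated, a behaviour has base $\vdash\xi$ or $\xi\vdash$. A *sequent* is a list $\mathbf B_1,\dots,\mathbf B_n$ of behaviours on pairwise disjoint addresses, at most one of them negative. A design *belongs* to it when it is orthogonal to every net $(\mathfrak R_1,\dots,\mathfrak R_n)$ with $\mathfrak R_k\in\mathbf B_k^\perp$.

### 2.1. Moves, questions and runs

In a chronicle or a path, every proper action has a chain of justifiers leading down to an initial action.

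**Definition 2.1** (Move, arena, position). A *move* is a proper action together with its chain of justifiers, with polarities forgotten. An *arena* is a finite set of moves closed under taking justifiers. A *position* is an arena whose moves have distinct foci.

Moves are the trivial chronicles of [FQ18] without their signs. We identify an action with its move, so a design and a counter-design use the same moves. Signs are recovered from the base.

**Definition 2.2** (Question, answer). A *question* of a design $\mathfrak D$ is a negative-ended chronicle whose positive-ended prefixes all belong to $\mathfrak D$. If $\mathfrak D$ is positive, the empty sequence is also a question. The *answer* to a question $\mathfrak c$ is the unique positive action $\kappa$ with $\mathfrak c\kappa\in\mathfrak D$, if there is one.

Normalization of a design $\mathfrak D$ against a net $\mathfrak R$ proceeds by questions and answers. The positive design is asked the empty question. Each proper answer is appended to the moves played so far, and the view of the resulting sequence on the other side is the next question.

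We call the sequence of moves played the *run*. No focus occurs twice in it. We have $\mathfrak D\perp\mathfrak R$ exactly when the run stops on the answer $\maltese$. In that case we write $x(\mathfrak D,\mathfrak R)$ for the set of its moves, which is a position.

**Lemma 2.3.** Let $\rho$ be a finite run and $\mathfrak E$ one of the designs taking part in it. Every question of $\mathfrak E$ made of moves of $\rho$ is asked during $\rho$. Hence either its answer is the next move of $\rho$, or $\rho$ stops there.

*Proof.* We use induction on the question. The empty question is asked at the start. A question reduced to an initial move is asked when that move is played.

Consider a question $\mathfrak c\kappa^+\kappa^-$. By induction $\mathfrak c$ is asked, so $\kappa^+$ is played with view $\mathfrak c\kappa^+$. The move $\kappa^-$ occurs in $\rho$ and is justified by $\kappa^+$, which occurs only once. The view at $\kappa^-$ is therefore $\mathfrak c\kappa^+\kappa^-$. ∎

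**Definition 2.4** (Respect). A design *respects* an arena $\mathcal A$ if it answers every question made of moves of $\mathcal A$, and does so by $\maltese$ or by a move of $\mathcal A$.

**Proposition 2.5.** Let $\mathfrak D$ and $\mathfrak R$ form a closed cut-net.

1. If $\mathfrak D$ and the designs of $\mathfrak R$ respect an arena $\mathcal A$, then their run stays in $\mathcal A$ and $\mathfrak D\perp\mathfrak R$.
2. If $\mathfrak D\perp\mathfrak R$, then $\mathfrak D$ and the designs of $\mathfrak R$ respect $x(\mathfrak D,\mathfrak R)$.

*Proof.* (1) By induction, every question asked is made of moves of $\mathcal A$, so it has an answer in $\mathcal A\cup\{\maltese\}$. The run is finite because no move is repeated. Thus it stops on $\maltese$.

(2) Apply Lemma 2.3, noting that the run stops on $\maltese$. ∎

### 2.2. Arenas as formulas

Let $\mathcal A$ be an arena rooted at $\xi$. Let $\mathcal N$ be the set of ramifications of its initial moves, and let $\mathcal A_{I,i}$ be the arena that lies above the move $(\xi,I)$ at the address $\xi.i$. Put
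$$\mathbf M^+(\mathcal A)=\bigoplus_{I\in\mathcal N}\ \bigotimes_{i\in I}\ {\downarrow}\,\mathbf M^-(\mathcal A_{I,i}),\qquad \mathbf M^-(\mathcal A)=\mathbf M^+(\mathcal A)^\perp .$$
We omit the sign when the base determines it.

Since $\otimes$ distributes over $\oplus$, these are exactly the MALL behaviours of [FQ18]. When $\mathcal A$ is a position, each sum has at most one term. The formula is then built without binary additives, and we call it *multiplicative*.

For $P=\bigoplus_{I\in\mathcal N}\bigotimes_{i\in I}{\downarrow}P_{I,i}^\perp$, the rules of the focalised calculus assign sequents to designs as follows:
$$\frac{}{\{\maltese\}:\Gamma}\qquad\quad
\frac{\mathfrak N_i:P_{I,i}^\perp,\Gamma_i\quad(i\in I)}{(+,\xi,I)\bigcup_i\mathfrak N_i:P,\Gamma}\qquad\quad
\frac{\mathfrak N(I):(P_{I,i})_{i\in I},\Gamma\quad(I\in\mathcal N)}{\mathfrak N:P^\perp,\Gamma}$$
Here $\Gamma$ is a list of positive formulas. In the second rule $I\in\mathcal N$, and the $\Gamma_i$ are pairwise disjoint parts of $\Gamma$. In the third, $\mathfrak N(I)$ is the part of $\mathfrak N$ above $(-,\xi,I)$, which must be present.

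The next proposition is Girard's completeness theorem for formulas without variables. A proof in our terms is given in Annex A.2.

**Proposition 2.6.**

1. The judgement $\mathfrak D:\mathbf M(\mathcal A_1),\dots,\mathbf M(\mathcal A_n)$ is derivable iff $\mathfrak D$ respects $\mathcal A_1\cup\dots\cup\mathcal A_n$.
2. $\mathbf M(\mathcal A)$ is the set of designs of its base that respect $\mathcal A$.

## 3. To Recover Behaviours from Multiplicative Formulas

Propositions 2.5 and 2.6 say that two designs are orthogonal iff they are typed by some multiplicative formula and its negation. We now apply this to all the interactions of a behaviour at once. No finiteness is assumed in this section.

### 3.1. The matrix of a behaviour

**Example 3.1.** Write $\langle\alpha,\beta\rangle$ for the design that plays $(+,\xi,\{1,2\})$, then answers a fixed question on $\xi.1$ by $\alpha$ and a fixed question on $\xi.2$ by $\beta$. We use $\Omega$ for a missing answer. Up to renaming, the two irregular behaviours of [FQ18, §4.2] are
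$$\mathbf C=\{\langle\alpha_1,\beta_1\rangle,\langle\maltese,\Omega\rangle\}^{\perp\perp},\qquad
\mathbf D=\{\langle\alpha_1,\beta_1\rangle,\langle\alpha_2,\beta_2\rangle\}^{\perp\perp}.$$
In $\mathbf C$ the first component must be visited before the second. In $\mathbf D$ the two components are entangled.

In both cases the behaviour is the union of two ordinary tensors, given by the moves of the two generators. The two tensors overlap, so this union is not a sum of MALL.

For a behaviour $\mathbf B$, a design $\mathfrak D\in|\mathbf B|$ and a design $\mathfrak R\in|\mathbf B^\perp|$, let
$$\mathbf M_{\mathfrak D,\mathfrak R}=\mathbf M(x(\mathfrak D,\mathfrak R)),$$
taken with the polarity of $\mathbf B$. This is the multiplicative formula of a visitable path. The family of these formulas is the *matrix of $\mathbf B$*. Its rows are indexed by $|\mathbf B|$ and its columns by $|\mathbf B^\perp|$.

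**Theorem 3.2** (Normal form). For every behaviour $\mathbf B$,
$$\mathbf B=\bigcup_{\mathfrak D\in|\mathbf B|}\ \bigcap_{\mathfrak R\in|\mathbf B^\perp|}\mathbf M_{\mathfrak D,\mathfrak R}
=\bigcap_{\mathfrak R\in|\mathbf B^\perp|}\ \bigcup_{\mathfrak D\in|\mathbf B|}\mathbf M_{\mathfrak D,\mathfrak R}.$$
The unions are set-theoretic, with no closure. The matrix of $\mathbf B^\perp$ is obtained by transposing that of $\mathbf B$ and negating its entries.

*Proof.* Let $\mathfrak E\in\mathbf B$ have incarnation $\mathfrak D$. Against any $\mathfrak R\in|\mathbf B^\perp|$, the designs $\mathfrak E$ and $\mathfrak D$ have the same run. So $\mathfrak E$ respects $x(\mathfrak D,\mathfrak R)$ by Proposition 2.5(2), and $\mathfrak E\in\mathbf M_{\mathfrak D,\mathfrak R}$. This proves that the first set is included in the second. The second is included in the third for any family of sets.

Let $\mathfrak E$ belong to the third set, and let $\mathfrak R\in|\mathbf B^\perp|$. For some $\mathfrak D$, the design $\mathfrak E$ respects $x(\mathfrak D,\mathfrak R)$. So does $\mathfrak R$, by Proposition 2.5(2). Hence $\mathfrak E\perp\mathfrak R$ by Proposition 2.5(1). Every design of $\mathbf B^\perp$ contains such an $\mathfrak R$, so $\mathfrak E\in\mathbf B^{\perp\perp}=\mathbf B$.

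The last assertion holds because $x(\mathfrak D,\mathfrak R)=x(\mathfrak R,\mathfrak D)$. ∎

**Corollary 3.3.** On each base $\vdash\xi$ or $\xi\vdash$, the multiplicative behaviours generate the complete lattice of all behaviours. Every behaviour is a join of intersections of them.

Both operations are needed. An arena respected by the two generators of $\mathbf D$ in Example 3.1 is also respected by $\langle\alpha_1,\beta_2\rangle$, which is not in $\mathbf D$. So $\mathbf D$ is not an intersection of MALL behaviours, and $\mathbf D^\perp$ is not a join of them.

### 3.2. Full completeness

**Definition 3.4** (Matrix rule). Let $A^k=(M^k_{ij})$, for $1\le k\le n$, be matrices of multiplicative formulas. The *matrix rule* concludes $\mathfrak D:A^1,\dots,A^n$ from the following premises. For each choice of columns $j_1,\dots,j_n$, there is one premise
$$\mathfrak D:M^1_{i_1j_1},\dots,M^n_{i_nj_n},$$
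in which the rows $i_1,\dots,i_n$ may be chosen freely.

This rule consists of the usual introductions of intersection types, followed by those of union types. The proofs above its premises are finite, whatever the design.

**Theorem 3.5** (Full completeness). Let $\mathbf B_1,\dots,\mathbf B_n$ be any sequent of behaviours, with matrices $A^1,\dots,A^n$. A design $\mathfrak D$ belongs to this sequent iff $\mathfrak D:A^1,\dots,A^n$ is derivable by the matrix rule and the multiplicative rules of §2.2.

*Proof.* Suppose the judgement is derivable, and take $\mathfrak R_k\in|\mathbf B_k^\perp|$. The premise for these columns provides rows $\mathfrak D_k$ such that $\mathfrak D$ respects
$$x=\bigcup_k x(\mathfrak D_k,\mathfrak R_k),$$
by Proposition 2.6(1). Each $\mathfrak R_k$ respects $x$ by Proposition 2.5(2), since only the moves rooted at its own address concern it. Hence $\mathfrak D\perp(\mathfrak R_1,\dots,\mathfrak R_n)$. By monotonicity, $\mathfrak D$ belongs to the sequent.

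Conversely, let $\mathfrak D$ belong to the sequent, and fix columns $\mathfrak R_k$. Let $x$ be the position of the run of $\mathfrak D$ against $(\mathfrak R_1,\dots,\mathfrak R_n)$, and let $x_k$ be its part at the $k$-th address.

Let $\mathfrak E_k$ be the normal form of $\mathfrak D$ cut with all the $\mathfrak R_l$ for $l\neq k$. By fact (F3) of the annex, $\mathfrak E_k\in\mathbf B_k$ and $x(\mathfrak E_k,\mathfrak R_k)=x_k$. Choose the incarnation of $\mathfrak E_k$ as the $k$-th row. The corresponding entry of $A^k$ is $\mathbf M(x_k)$. Since $\mathfrak D$ respects $x$, Proposition 2.6(1) gives the required premise. ∎

The derivation of a daimon-free design never uses the daimon rule. Moreover, cut between the matrix of a behaviour and that of its orthogonal is admissible. Indeed, membership in sequents is preserved by composition, by associativity.

## 4. A Characterization of Finite Behaviours

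We now obtain a finitary grammar. The matrix of a finite behaviour is finite, but it may be doubly exponential in the number of moves. We therefore use a more economical construction, whose size will be shown in §5.1 to be essentially optimal.

### 4.1. Supports and principal behaviours

The *support* $\operatorname{supp}\mathbf B$ is the set of moves occurring in designs of $|\mathbf B|$.

**Lemma 4.1.** A behaviour is finite iff its support is finite. Moreover,
$$\operatorname{supp}\mathbf B^\perp=\operatorname{supp}\mathbf B,\qquad
\operatorname{supp}\mathbf M(\mathcal A)\subseteq\mathcal A,\qquad
\operatorname{supp}(\mathbf A\cap\mathbf B)\subseteq\operatorname{supp}\mathbf A\cup\operatorname{supp}\mathbf B.$$

*Proof.* Finitely many moves form only finitely many chronicles, which gives the first claim.

By (F1), the support is the set of moves occurring in runs between $\mathbf B$ and $\mathbf B^\perp$. This description is symmetric, which gives the equality. Together with Propositions 2.5(1) and 2.6(2), it also gives the first inclusion.

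If $\mathfrak E\in\mathbf A\cap\mathbf B$, then $|\mathfrak E|_{\mathbf A}\cup|\mathfrak E|_{\mathbf B}$ is a subdesign of $\mathfrak E$ lying in $\mathbf A\cap\mathbf B$. It therefore contains $|\mathfrak E|_{\mathbf A\cap\mathbf B}$. ∎

Let $\mathfrak c$ be a negative-ended chronicle, or the empty sequence on a positive base. Let $K$ be a finite set of proper positive actions, each of which extends $\mathfrak c$ to a chronicle. Write $\mathbf R(\mathfrak c,K)$ for the set of designs that either answer $\maltese$ to some prefix of $\mathfrak c$ (possibly $\mathfrak c$ itself), or answer $\mathfrak c$ by an action of $K$. Below, a chronicle also stands for the position formed by its proper moves.

**Lemma 4.2.** We have
$$\mathbf R(\mathfrak c,K)=\mathbf M(\mathfrak c\cup K)\cap\bigcap_{\mathfrak d}\mathbf M(\mathfrak d),$$
where $\mathfrak d$ ranges over the positive-ended prefixes of $\mathfrak c$.

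*Proof.* In each of these arenas, the only negative move justified by a positive move of $\mathfrak c$ is the next move of $\mathfrak c$, if it is present. The moves of $K$ justify nothing.

Thus, for a design of $\mathbf R(\mathfrak c,K)$, the only questions to be checked are prefixes of $\mathfrak c$. They receive admissible answers, so the design respects all these arenas.

Conversely, let $\mathfrak E$ respect all these arenas. Suppose $\mathfrak c'\kappa^+$ is a prefix of $\mathfrak c$ and $\mathfrak c'$ is a question of $\mathfrak E$. The answer is $\maltese$ or a positive move of $\mathfrak c'\kappa^+$. A chronicle cannot repeat a focus, so the answer is $\maltese$ or $\kappa^+$. By induction, $\mathfrak E$ follows $\mathfrak c$ until it plays $\maltese$. If it reaches $\mathfrak c$, the same argument shows that its answer lies in $K\cup\{\maltese\}$. ∎

**Proposition 4.3.** For every design $\mathfrak T$,
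$$\{\mathfrak T\}^{\perp\perp}=\bigcap_{\mathfrak d}\mathbf M(\mathfrak d),$$
where $\mathfrak d$ ranges over the positive-ended chronicles of $\mathfrak T$. If $\mathfrak T=(+,\xi,I)\bigcup_i\mathfrak N_i$ has base $\vdash\xi$, then $\{\mathfrak T\}^{\perp\perp}=\bigotimes_{i\in I}{\downarrow}\{\mathfrak N_i\}^{\perp\perp}$.

*Proof.* By Lemma 4.2, the intersection equals that of the sets $\mathbf R(\mathfrak c,\{\kappa\}\setminus\{\maltese\})$, for $\mathfrak c\kappa\in\mathfrak T$ with $\kappa$ positive. It is a behaviour containing $\mathfrak T$.

Against any element of $\mathfrak T^\perp$, each of its members behaves as $\mathfrak T$ does until it plays $\maltese$. So the intersection is included in $\{\mathfrak T\}^{\perp\perp}$.

The second assertion follows from this description and (F2). ∎

### 4.2. The grammar

A design is *thin over* an arena $\mathcal A$ if all its moves are in $\mathcal A$ and no two of its chronicles end with the same move. If $\mathcal A$ has $w$ moves, such a design has at most $w+1$ positive-ended chronicles.

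The next lemma shows that one thin test for each set of moves is enough to define a behaviour.

**Lemma 4.4.** Suppose $\operatorname{supp}\mathbf B\subseteq\mathcal A$, where $\mathcal A$ has $w$ moves. Then $\mathbf B=\mathcal T^\perp$ for some set $\mathcal T\subseteq\mathbf B^\perp$ of at most $2^w$ designs thin over $\mathcal A$.

*Proof.* Say that a design is *confined* to $x\subseteq\mathcal A$ if every answer it gives to a question made of moves of $x$ is a move of $x$. Missing answers are allowed, but $\maltese$ is not.

For each $x$, choose a design $\mathfrak T_x\in\mathbf B^\perp$ that is thin over $\mathcal A$ and confined to $x$, if one exists. Let $\mathcal T$ be the set of chosen designs. Clearly $\mathbf B\subseteq\mathcal T^\perp$.

Let $\mathfrak D\notin\mathbf B$, and take $\mathfrak R\in|\mathbf B^\perp|$ not orthogonal to $\mathfrak D$. The moves of $\mathfrak R$ lie in $\mathcal A$. So the run $\rho$ is finite, and all its moves lie in $\mathcal A$ except possibly a last one played by $\mathfrak D$. Let $x$ be the set of moves of $\rho$ that lie in $\mathcal A$.

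We first show that $\mathfrak T_x$ exists. Form $\mathfrak T$ from $\mathfrak R$ by keeping the answers played in $\rho$ and replacing every other answer, with all that follows it, by $\maltese$.

- The design $\mathfrak T$ lies in $\mathbf B^\perp$, because it behaves as $\mathfrak R$ does until it plays $\maltese$.
- It is thin, because each of its proper answers is played exactly once in $\rho$.
- It is confined to $x$. By Lemma 2.3, each of its questions made of moves of $x$ is asked during $\rho$, and $\rho$ does not stop on $\maltese$.

By Lemma 2.3 again, whenever $\mathfrak D$ answers a question made of moves of $x$, the answer is a move of $x$ or a move outside $\mathcal A$. The run of $\mathfrak D$ against $\mathfrak T_x$ therefore stays in $x$, except possibly for a last move outside $\mathcal A$, which $\mathfrak T_x$ does not answer. Neither design plays $\maltese$. Hence $\mathfrak D\notin\mathcal T^\perp$. ∎

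The *size* of an arena is the number of its moves plus the number of addresses they create.

**Theorem 4.5** (Grammar). For a behaviour $\mathbf B$ the following are equivalent.

1. $\mathbf B$ is finite.
2. $\mathbf B$ is generated by the grammar
$$\begin{aligned}
\mathbf P&::=\mathbf 0\mid\mathbf 1\mid{\downarrow}\mathbf N\mid\mathbf N^\perp\mid\mathbf P\otimes\mathbf P\mid\mathbf P\oplus\mathbf P\mid\mathbf P\cap\mathbf P\\
\mathbf N&::=\mathbf P^\perp\mid\mathbf N\cap\mathbf N .
\end{aligned}$$
3. $\mathbf B$ is generated by the grammar of MALL in which $\oplus$ is replaced by $\sqcup$, applied to positive behaviours that need not be disjoint.

If the support of $\mathbf B$ has size $n\geq1$, an expression with $O(n^2\,2^n)$ connectives suffices.

*Proof.* (1)⇒(3). Passing to the orthogonal if necessary, assume $\mathbf B$ is negative. Lemma 4.4 gives
$$\mathbf B=\Big(\bigsqcup_{\mathfrak T\in\mathcal T}\{\mathfrak T\}^{\perp\perp}\Big)^{\perp}.$$
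By Proposition 4.3, each $\{\mathfrak T\}^{\perp\perp}$ is $\mathbf 0$ or a tensor of shifts of finite intersections of negative multiplicative behaviours. Such an intersection is the orthogonal of a join of positive ones, the empty join being $\mathbf 0$.

Since $\mathfrak T$ is thin, $O(n)$ multiplicative formulas occur, each of size $O(n)$. There are at most $2^n$ tests, which gives the bound.

(3)⇒(2). Use $\mathbf A\sqcup\mathbf B=(\mathbf A^\perp\cap\mathbf B^\perp)^\perp$.

(2)⇒(1). The constants are finite. Lemma 4.1 handles orthogonals and intersections, and hence sums. By (F2), every design of a tensor or shift, other than $\{\maltese\}$, is assembled from designs of the arguments. It contains the design assembled from their incarnations, which lies in the same behaviour. So tensors and shifts preserve finiteness. ∎

Thus the regular finite behaviours of [FQ18] and the arbitrary finite behaviours are generated by the same grammar. The only difference is whether sums are required to be disjoint.

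## 5. Beyond Disjoint Connectives

Intersection lets two formulas describe the same moves, and the join involves a bi-orthogonal closure. In this section we show that these features reflect real difficulties.

### 5.1. No finite family of disjoint connectives

Two finite behaviours of the same polarity are *isomorphic* if some bijection between their supports preserves justification and equality of foci, and carries one incarnation onto the other. Write $w(\mathbf B)$ for the number of moves in the support of $\mathbf B$.

**Definition 5.1** (Disjoint decomposition). A *connective* is any partial operation of finite arity on isomorphism classes of finite behaviours. A decomposition $\mathbf B=\Phi(\mathbf A_1,\dots,\mathbf A_k)$ is *disjoint* if $w(\mathbf A_i)<w(\mathbf B)$ for all $i$, and
$$\sum_i\max(w(\mathbf A_i)-1,\,0)\le w(\mathbf B)-1.$$

The inequality says that the arguments fit side by side in $\mathbf B$, sharing at most one move. This is how MALL behaviours decompose into sums, tensors and shifts. Orthogonals are accommodated by including the dual variants of each connective.

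**Theorem 5.2.** For every finite family of connectives, infinitely many non-isomorphic finite behaviours have no disjoint decomposition. Moreover, in any notation over a finite alphabet, some behaviours with support of size $O(n)$ require $2^{\Omega(n)}$ symbols, even up to isomorphism.

*Proof.* We use a counting argument in the manner of Shannon [Sha49]. Consider the $3n+1$ moves
$$a=(\xi,\{1,\dots,n\}),\qquad o_i=(\xi.i,\{0\}),\qquad b_i^\beta=(\xi.i.0,\{\beta\})\quad(\beta\in\{0,1\}).$$
For $z\in\{0,1\}^n$, let $\mathfrak D_z$ play $a$ and answer each $o_i$ by $b_i^{z_i}$. Let $\mathfrak T_z$ answer $a$ by playing $o_1,\dots,o_n$ in turn. It plays $\maltese$ as soon as it receives some $b_i^{1-z_i}$, and it does not answer $b_n^{z_n}$.

Then $\mathfrak T_z\perp\mathfrak D_{z'}$ iff $z\ne z'$. So for $S\subseteq\{0,1\}^n$, the behaviour $\mathbf B_S=\{\mathfrak D_z:z\in S\}^{\perp\perp}$ contains $\mathfrak D_z$ iff $z\in S$.

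The $\mathbf B_S$ are thus pairwise distinct. Their supports lie in the arena above, by Proposition 4.3 and Lemma 4.1. An isomorphism class contains at most $(3n+1)!$ of them. Hence there are at least $2^{2^n}/(3n+1)!$ classes, which proves the second assertion.

Suppose that only finitely many classes have no disjoint decomposition. Take them as constants, together with the classes with $w\le1$. We claim that a behaviour with $u=w-1\ge1$ has an expression with at most $2u-1$ occurrences of connectives. This follows by induction, considering the arguments with $u_i\ge1$:

- If there is none, the count is $1$.
- If there is one, the count is at most $2u_i\le2u-2$.
- If there are at least two, the count is at most $1+\sum(2u_i-1)\le 2u-1$.

Arities are bounded, so every behaviour has an expression of length $O(w)$. This contradicts the second assertion. ∎

The programme of adding oriented tensors, entangled tensors and so on therefore cannot be completed with finitely many disjoint connectives. The theorem also shows that the exponential bound in Theorem 4.5 is unavoidable.

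### 5.2. No bounded internal completeness

Monotonicity and stability [Gir01] produce new designs of a behaviour from one or two known ones. One may hope that further rules of this kind would generate $E^{\perp\perp}$ from $E$, and so give an internal completeness theorem for $\sqcup$.

A sound rule with $k$ premises can only produce elements of the bi-orthogonal of its premises. The next theorem therefore excludes every family of such rules with a bounded number of premises.

**Theorem 5.3.** For every $k\geq 1$ there are finite behaviours $\mathbf A$ and $\mathbf A'$ such that $X=\mathbf A\cup\mathbf A'$ is not a behaviour, although $F^{\perp\perp}\subseteq X$ for every $F\subseteq X$ with at most $k$ elements.

*Proof.* Put $m=k+1$. On the base $\xi\vdash$ we use the following moves, for $1\le j\le m$:
$$o=(\xi,\{0,\dots,m\}),\quad a=(\xi.0,\{1,\dots,m\}),\quad o_j=(\xi.0.j,\{0\}),$$
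$$s_j=(\xi.0.j.0,\emptyset),\quad y_j=(\xi.j,\{0\}),\quad y'_j=(\xi.j.0,\emptyset).$$
We describe designs by their maximal chronicles.

- $\mathfrak D$ has the chronicles $o\,a\,o_j\,y_j\,y_j'\,s_j$ for all $j$.
- $\mathfrak D_l$ is $\mathfrak D$ with $s_l$ replaced by $\maltese$.
- $\mathfrak W_l$ has the chronicle $o\,a\,o_l\,y_1y_1'\cdots y_{m-1}y_{m-1}'\,y_m$, and the chronicles $o\,a\,o_j\,\maltese$ for $j\ne l$.
- The test $\mathfrak T_j$, of base $\vdash\xi$, has the chronicles $o\,y_l\,y_l'$ for all $l$, and the chronicle $o\,a\,o_j\,s_j\,o_{j+1}\,s_{j+1}\cdots o_{j+m-1}$, with indices taken modulo $m$.

Let $E$ be the set of all $\mathfrak D_l$ and $\mathfrak W_l$, and let $\mathbf B=E^{\perp\perp}$. A design *fails* a test if the two are not orthogonal. By inspection, $\mathfrak D$ fails every $\mathfrak T_j$, the designs $\mathfrak D_l$ fail none, and $\mathfrak W_l$ fails only $\mathfrak T_l$.

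*Claim 1: $\mathfrak D\in\mathbf B$.* Suppose that $\mathfrak D$ fails some $\mathfrak R\in E^\perp$. The run contains every $y_l'$, since otherwise it would also be the run of $\mathfrak D_l$.

After the chronicle $o\,y_l$, the only address available to $\mathfrak R$ is the one created by $y_l$. So $\mathfrak R$ contains $o\,y_l\,y_l'$ for every $l$. It also contains $o\,a\,o_j$ for some $j$. Then $\mathfrak W_j$ fails $\mathfrak R$, a contradiction.

*Claim 2: a design $\mathfrak G\in\mathbf B$ fails at most one of the $\mathfrak T_j$, or all of them.* The following tests are orthogonal to $E$, and hence to $\mathfrak G$:

- $\mathfrak Z_0$, with the chronicle $o\,a\,\maltese$;
- $\mathfrak Z_j$, with the chronicles $o\,a\,o_j$ and $o\,y_l\,\maltese$ for all $l$;
- $\mathfrak U_{j,l}$, which is $\mathfrak T_j$ with $y_l'$ replaced by $\maltese$.

Because of $\mathfrak Z_0$, the design $\mathfrak G$ answers $o$ by $\maltese$ or $a$. In the first case it fails no $\mathfrak T_j$, so assume the second. Because of $\mathfrak Z_j$, it answers $o\,a\,o_j$ by $\maltese$ or by some $y_l$.

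Call *branch $j$* the longest question of $\mathfrak G$ of the form $o\,a\,o_j\,y_{l_1}y_{l_1}'\cdots y_{l_r}y_{l_r}'$. Call this branch *blocked* if its answer is missing or is neither $\maltese$ nor $s_j$. The run against $\mathfrak T_j$ goes through the branches in cyclic order, starting from $j$.

If no branch is blocked, then either all branches are answered by their $s_j$, and $\mathfrak G$ fails every $\mathfrak T_j$, or some branch is answered by $\maltese$, and $\mathfrak G$ fails none.

If branch $j$ is blocked, the run against $\mathfrak T_j$ diverges within that branch. The branch must contain every $y_l$, since otherwise $\mathfrak G$ would fail $\mathfrak U_{j,l}$. By the propagation condition on designs, no $y_l$ occurs in another branch. So $\mathfrak G$ answers $o\,a\,o_i$ by $\maltese$ for every $i\ne j$, and it fails only $\mathfrak T_j$. This proves Claim 2.

Now put $\mathbf A=\mathbf B\cap\mathfrak T_1^\perp$ and $\mathbf A'=\mathbf B\cap\mathfrak T_2^\perp$. They are finite by Proposition 4.3 and Lemma 4.1. By Claim 2, $X$ is the set of designs of $\mathbf B$ that fail at most one $\mathfrak T_j$, and it contains $\mathbf B\cap\mathfrak T_j^\perp$ for every $j$.

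If $F\subseteq X$ has at most $m-1$ elements, some $\mathfrak T_j$ is orthogonal to all of them. Hence $F^{\perp\perp}\subseteq\mathbf B\cap\mathfrak T_j^\perp\subseteq X$. On the other hand $E\subseteq X$, so Claim 1 gives $\mathfrak D\in X^{\perp\perp}\setminus X$. ∎

### 5.3. The complexity of the logic

For questions of complexity we write formulas in focalised form:
$$P::=\bigoplus_{I\in\mathcal N}\bigotimes_{i\in I}{\downarrow}N_{I,i}\ \mid\ N^\perp\ \mid\ P\cap P,\qquad\quad N::=P^\perp\ \mid\ N\cap N .$$
The moves mentioned by a formula $A$ form an arena $\mathcal A(A)$, whose size is at most linear in that of $A$. It contains the support of $A$, by Lemma 4.1 and (F2).

Call $A$ *true* if it contains a daimon-free design. Without $\cap$, a formula is a finite game tree, and truth is decided in polynomial time by backward induction. The situation is different for the full grammar.

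**Theorem 5.4.** Membership of a finite design in a formula, and inclusion between formulas, are decidable in polynomial space. Truth is NEXPTIME-complete.

*Proof.* We decide $\mathfrak D\in A$ by recursion on $A$. For an intersection, test both arguments. For a sum of tensors, use (F2). For $A=B^\perp$, Lemma 4.4 shows that it suffices to check $\mathfrak D$ against the designs of $B$ that are thin over $\mathcal A(B)$. These have polynomial size, so they can be enumerated and tested recursively.

This takes polynomial space. Its running time is polynomial in the size of $\mathfrak D$ and exponential in a polynomial of the size of $A$.

By the same lemma, $A\subseteq B$ iff every thin design of $A$ is orthogonal to every thin design of $B^\perp$, thinness being taken over $\mathcal A(A)\cup\mathcal A(B)$. This can also be checked in polynomial space.

If $A$ contains a daimon-free design, its incarnation is daimon-free and uses only moves of $\mathcal A(A)$. It has at most exponentially many chronicles, so it can be guessed and checked in exponential time. Hardness is proved in Annex A.3. ∎

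**Corollary 5.5.** Unless EXPTIME = NEXPTIME, no calculus deriving exactly the true formulas has both of the following properties:

- its rules have a bounded number of premises and can be checked in polynomial time;
- every true formula has a proof in which each sequent has size polynomial in that of the formula.

*Proof.* Saturating the set of sequents of the given size under the rules would decide truth in exponential time. ∎

The sequent calculus of MALL has both properties. Under this hypothesis, a complete calculus for our grammar must give up one of them. The calculus of Theorem 3.5 does so by expanding formulas into matrices.

## 6. Conclusion

All behaviours of Ludics are generated from multiplicative formulas by intersection and orthogonality, and they admit a fully complete calculus. In the finite case the grammar is finitary. Its computational reading is the familiar one of intersection types: a single program satisfies several linear specifications. Order and entanglement are two small instances of this overlap, and no finite list of disjoint connectives accounts for all the others.

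Our calculus works on matrices and is not directed by the syntax of the grammar. For infinite behaviours it is infinitary, since there are uncountably many of them. We leave open the search for a finite axiomatization of inclusion between formulas, and the extension of these results to non-linear designs.

## References

[BCD83] H. Barendregt, M. Coppo, M. Dezani-Ciancaglini. A filter lambda model and the completeness of type assignment. *J. Symbolic Logic* 48, 1983.

[BDS15] D. Baelde, A. Doumane, A. Saurin. Least and greatest fixed points in ludics. *CSL* 2015.

[BF11] M. Basaldella, C. Faggian. Ludics with repetitions (exponentials, interactive types and completeness). *Logical Methods in Computer Science* 7(2:13), 2011.

[BFL91] L. Babai, L. Fortnow, C. Lund. Non-deterministic exponential time has two-prover interactive protocols. *Computational Complexity* 1, 1991.

[BT10] M. Basaldella, K. Terui. On the meaning of logical completeness. *Logical Methods in Computer Science* 6(4:11), 2010.

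[CLM13] M. Churchill, J. Laird, G. McCusker. Imperative programs as proofs via game semantics. *Annals of Pure and Applied Logic* 164, 2013.

[dC18] D. de Carvalho. Execution time of λ-terms via denotational semantics and intersection types. *Mathematical Structures in Computer Science* 28, 2018.

[FQ13] C. Fouqueré, M. Quatrini. Incarnation in Ludics and maximal cliques of paths. *Logical Methods in Computer Science* 9(4:6), 2013.

[FQ18] C. Fouqueré, M. Quatrini. Study of behaviours via visitable paths. *Logical Methods in Computer Science* 14(2:7), 2018.

[Gir01] J.-Y. Girard. Locus Solum: from the rules of logic to the logic of rules. *Mathematical Structures in Computer Science* 11, 2001.

[Mel06] P.-A. Melliès. Asynchronous games 2: the true concurrency of innocence. *Theoretical Computer Science* 358, 2006.

[MPV18] D. Mazza, L. Pellissier, P. Vial. Polyadic approximations, fibrations and intersection types. *POPL* 2018.

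[Pad10] L. Padovani. Session types = intersection types + union types. *ITRS* 2010, arXiv:1101.4429.

[Pav17] A. Pavaux. Inductive and functional types in ludics. *CSL* 2017, arXiv:1707.08925.

[PY86] C. Papadimitriou, M. Yannakakis. A note on succinct representations of graphs. *Information and Control* 71, 1986.

[Sha49] C. Shannon. The synthesis of two-terminal switching circuits. *Bell System Technical Journal* 28, 1949.

[Sir14] E. Sironi. Type theory in Ludics. arXiv:1402.2511, 2014.

## Appendix A

### A.1. Ludics: basic definitions

An *address* is a finite sequence of integers. A *proper action* $(\pm,\xi,I)$ has a focus $\xi$ and a finite ramification $I$. It creates the addresses $\xi.i$ for $i\in I$, and justifies the actions of opposite polarity on them. The *daimon* $\maltese$ is a further positive action.

A *base* $\Xi\vdash\Delta$ consists of finitely many pairwise disjoint addresses, with at most one in $\Xi$. It is positive when $\Xi$ is empty.

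A *chronicle* is a finite non-empty alternating sequence of actions with distinct foci, in which $\maltese$ can only come last. A positive proper action is justified by an earlier action or has its focus in $\Delta$. On a negative base, the first action is negative with focus in $\Xi$. On a positive base, the first action is positive. Every other negative action is justified by its predecessor.

A *design* is a prefix-closed set of chronicles, non-empty if the base is positive, such that:

- maximal chronicles end with a positive action;
- two incomparable chronicles first differ on negative actions;
- (*propagation*) if these negative actions have distinct foci, then no later action of one chronicle has the same focus as a later action of the other.

The *view* of a sequence is defined inductively. A positive action is appended to the current view. A negative action is appended to the view at its justifier, or starts a new view if it is initial.

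Orthogonality was described in §2.1. A *behaviour* is a set $\mathbf B$ of designs of one base such that $\mathbf B=\mathbf B^{\perp\perp}$. We use the following known results.

**(F1) Monotonicity and incarnation** [Gir01]. A design containing a design of $\mathbf B$ belongs to $\mathbf B$. Each $\mathfrak E\in\mathbf B$ contains a least design $|\mathfrak E|_{\mathbf B}$ of $\mathbf B$. It consists of the chronicles of $\mathfrak E$ visited in runs against $\mathbf B^\perp$. The set of these least designs is the incarnation $|\mathbf B|$.

**(F2) Internal completeness** [Gir01]. The behaviour $\bigoplus_{I\in\mathcal N}\bigotimes_{i\in I}{\downarrow}\mathbf N_{I,i}$ consists of $\{\maltese\}$ and the designs $(+,\xi,I)\bigcup_i\mathfrak N_i$ with $I\in\mathcal N$ and $\mathfrak N_i\in\mathbf N_{I,i}$. The empty sum is $\mathbf 0$ and the empty tensor is $\mathbf 1$.

The binary sum is defined on positive behaviours with no common first ramification, and equals their union. The binary tensor is defined on positive behaviours whose first ramifications are pairwise disjoint. Apart from $\{\maltese\}$, it consists of the designs obtained by merging the first actions of one design from each.

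**(F3) Associativity** ([Gir01]; for paths, [FQ18, Annex A.2]). Let $\mathfrak D\perp(\mathfrak R_1,\dots,\mathfrak R_n)$, and let $\mathfrak E_k$ be the normal form of $\mathfrak D$ cut with the $\mathfrak R_l$ for $l\ne k$. Then $\mathfrak E_k\perp\mathfrak R'$ iff $\mathfrak D$ is orthogonal to the net in which $\mathfrak R'$ replaces $\mathfrak R_k$. The run of $\mathfrak E_k$ against $\mathfrak R_k$ is the restriction of the original run to the $k$-th address.

**(F4) Duals of chronicles** ([FQ13], [FQ18, §2]). Reversing the polarities of a negative-ended chronicle gives a positive-ended path. The views of the prefixes of this path form a design.

### A.2. Proof of Proposition 2.6

(1) We use induction on the number of moves.

A negative design respects the arena iff, for each initial move $(\xi,I)$ of the negative formula, $\mathfrak N(I)$ is present and respects the arenas of the corresponding premise. This is the negative rule.

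A positive design other than $\{\maltese\}$ respects the arena iff its first action $(+,\xi,I)$ is an initial move of the arena, and each component $\mathfrak N_i$ respects $\mathcal A_{I,i}$ together with the arenas of the context. By propagation, distinct components use disjoint sets of addresses from the context. These sets determine the $\Gamma_i$ of the positive rule.

(2) Let $[\mathcal A]^+$ and $[\mathcal A]^-$ be the sets of positive and negative designs that respect $\mathcal A$. They are mutually orthogonal by Proposition 2.5(1).

Suppose a design $\mathfrak D$, of either polarity, does not respect $\mathcal A$. Let $\mathfrak c$ be a question witnessing this. Take the design given by (F4) for $\mathfrak c$, or the empty design if $\mathfrak c$ is empty. Extend it by answering $\maltese$ to all its unanswered questions made of moves of $\mathcal A$.

The result $\mathfrak R$ respects $\mathcal A$, and its run against $\mathfrak D$ follows $\mathfrak c$. Then either $\mathfrak D$ has no answer, or it plays a move outside $\mathcal A$, which $\mathfrak R$ does not answer. So $\mathfrak D\not\perp\mathfrak R$. Thus each of $[\mathcal A]^+$ and $[\mathcal A]^-$ is the orthogonal of the other.

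Finally, $[\mathcal A]^+$ consists of $\{\maltese\}$ and the designs $(+,\xi,I)\bigcup_i\mathfrak N_i$ with $I\in\mathcal N$ and $\mathfrak N_i\in[\mathcal A_{I,i}]^-$. By induction and (F2), $[\mathcal A]^+=\mathbf M^+(\mathcal A)$. Taking orthogonals gives $[\mathcal A]^-=\mathbf M^-(\mathcal A)$. ∎

### A.3. Proof of hardness in Theorem 5.4

The following problem is NEXPTIME-complete [PY86]. Given a Boolean circuit computing the adjacency relation of a graph on $\{0,1\}^n$, decide whether the graph is 3-colourable.

We treat the branches of a tensor as provers who cannot communicate, as in multi-prover protocols [BFL91]. Two branches each receive a vertex and return a colour. A third receives the values of the gates of the circuit.

**Boolean conditions.** Let $z=(u,v,g)$ be a bit string, where $u$ and $v$ are vertices and $g$ has one bit per gate. Index its three blocks by disjoint non-empty sets $J_1,J_2,J_3$ of positive integers.

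For colours $e=(e_1,e_2)\in\{1,2,3\}^2$, let $\varphi_e(z)$ be a polynomial-size formula in negation normal form expressing the following:

- if $e_1\ne e_2$, that $u=v$;
- if $e_1=e_2$, that $g$ lists the gate values on input $(u,v)$ and the output is $1$.

For maps $f_1,f_2$ from vertices to colours, all the statements $\varphi_{(f_1(u),f_2(v))}(u,v,g)$ are false iff $f_1=f_2$ is a proper colouring.

**The formula.** For $k\in\{1,2,3\}$, $i\in J_k$, a bit $\beta$ and a colour $c$, consider the moves
$$a=(\xi,\{1,2,3\}),\qquad s_k=(\xi.k,\{0\}\cup J_k),\qquad r_k^c=(\xi.k.0,\{c\}),$$
$$q_i=(\xi.k.i,\{0\}),\qquad b_i^\beta=(\xi.k.i.0,\{\beta\}).$$
A test opens block $k$ by $s_k$. The design may query bit $i$ by $q_i$ and receive $b_i^\beta$. It returns the colour $c$ by $r_k^c$.

Fix $e$. On the base $\xi\vdash$, consider the chronicles
$$\mathfrak h_1=a\,s_1,\qquad \mathfrak h_2=\mathfrak h_1\,r_1^{e_1}s_2,\qquad \mathfrak h_3=\mathfrak h_2\,r_2^{e_2}s_3 .$$
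Define
$$\mathbf G_e=\bigcap_{k,\ i\in J_k}\mathbf R(\mathfrak h_kq_i,\{b_i^0,b_i^1\})\ \cap\bigcap_{k\le2,\ c\ne e_k}\mathbf R(\mathfrak h_kr_k^c,\emptyset),$$
$$\mathbf L^e_{i,\beta}=\mathbf G_e\cap\mathbf R(\mathfrak h_kq_i,\{b_i^\beta\})\qquad(i\in J_k).$$

Obtain $\mathbf C_e$ from $\varphi_e$ by replacing the literal $z_i=\beta$ by $\mathbf L^e_{i,\beta}$, conjunction by $\cap$, and disjunction by $\sqcup$. Note that $\mathbf C_e\subseteq\mathbf G_e$. Put
$$A=\bigcap_e\mathbf C_e^\perp .$$
By Lemma 4.2, $A$ is given by a formula computable in polynomial time. We show that $A$ is true iff the graph is 3-colourable.

**From a design to a colouring.** Let $\mathfrak T^e_z$ be the test with maximal chronicles $\mathfrak h_kq_ib_i^{z_i}$ for all $k$ and $i\in J_k$, and $\mathfrak h_kr_k^c\maltese$ for $k\le2$ and $c\ne e_k$. It lies in $\mathbf L^e_{i,z_i}$ for every $i$. So it lies in $\mathbf C_e$ whenever $\varphi_e(z)$ holds.

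Let $\mathfrak D\in A$ be daimon-free. It is orthogonal to $\mathfrak T^e_{(u,u,g)}$ whenever $e_1\ne e_2$, so it starts with $a$.

After $s_k$, the views of $\mathfrak D$ begin with $a\,s_k$ and contain no move of another block. The part of the run in block $k$ therefore depends only on the $k$-th block of $z$. The test plays $\maltese$ only in answer to a colour.

Hence the part of the run in block 1 ends with a colour $f_1(u)$. Taking $e_1=f_1(u)$ and $e_2\neq e_1$, we see likewise that the part in block 2 ends with a colour $f_2(u)$.

Now let $z=(u,v,g)$ be arbitrary and put $e=(f_1(u),f_2(v))$. The run against $\mathfrak T^e_z$ reaches block 3, where nobody plays $\maltese$. So $\mathfrak T^e_z\notin\mathbf C_e$, and $\varphi_e(z)$ is false. Thus $f_1=f_2$ is a proper colouring.

**From a colouring to a design.** Let $f$ be a proper colouring. Let $\mathfrak D_f$ play $a$ and, in each block, query all the bits in increasing order. It then returns $f(u)$ in block 1, $f(v)$ in block 2, and the colour $1$ in block 3. This design is daimon-free.

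Suppose that $\mathfrak D_f$ fails some $\mathfrak R\in\mathbf C_e$. Since $\mathfrak R\in\mathbf G_e$ and $\maltese$ is never played, $\mathfrak R$ opens the three blocks in order and answers every query with a bit. These bits form a string $z=(u,v,g)$ with $f(u)=e_1$ and $f(v)=e_2$. As $f$ is proper, $\varphi_e(z)$ is false.

Let $\mathfrak D'$ be $\mathfrak D_f$ modified so as to answer $\maltese$ to every $b_i^{1-z_i}$. It has the same run against $\mathfrak R$, so it also fails $\mathfrak R$.

A run of $\mathfrak D'$ against an element of $\mathbf G_e$ can diverge only if every query $q_i$ is asked and answered by $b_i^{z_i}$. Hence $\mathfrak D'\in(\mathbf L^e_{i,\beta})^\perp$ for every literal that is false at $z$. We have
$$(\mathbf X\sqcup\mathbf Y)^\perp=\mathbf X^\perp\cap\mathbf Y^\perp,\qquad(\mathbf X\cap\mathbf Y)^\perp\supseteq\mathbf X^\perp\cup\mathbf Y^\perp .$$
By induction, $\mathfrak D'$ is orthogonal to the behaviour associated with each subformula of $\varphi_e$ that is false at $z$. In particular $\mathfrak D'\in\mathbf C_e^\perp$, which contradicts $\mathfrak R\in\mathbf C_e$. Therefore $\mathfrak D_f\in A$. ∎
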